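\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\Sy{\mathscr S}
\newcommand\wt{\widetilde}
\newcommand\tr{\mathrm{Tr}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[An elementary proof of the unitary picture]
{An elementary proof of the unitary picture of real $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Boersema and Loring that each of the
ten $K$-groups of a real $C^*$-algebra consists of classes of unitaries
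subject to a symmetry, and that every boundary map is then an index map or an
exponential map. The proof uses continuous functional calculus and the
definition of $K$-theory by suspensions. A path of self-adjoint unitaries is
sampled into one diagonal matrix, and one operator inequality lets us deform
it to a half circle. Bott periodicity is not assumed; it follows.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The group $KO_0$ of a real $C^*$-algebra is built from projections, and $KO_j$
is $KO_0$ of the $j$-fold suspension. A class in degree $j$ is thus given by a
matrix function of $j$ variables. Boersema and Loring \cite[Theorem~7.1]{BL}
proved that one unitary matrix over the complexification is enough, provided
it obeys the relation $\Sy_j$ of Table~\ref{table}. They also proved
\cite[Theorem~8.9]{BL} that, up to sign, the boundary maps are then given by
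the exponential and index formulas of complex $K$-theory. We prove both
results directly, with no hypothesis of unitality or separability
(Theorems~\ref{thm:main} and~\ref{thm:boundary}).

\begin{table}[t]
\caption{The ten symmetry classes}\label{table}
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
group & $n_j$ & $\Sy_j$ & $I^{(j)}$\\ \hline\hline
$KU_0^u$ & 2 & $u=u^*$ & $\diag(1,-1)$\\ \hline
$KU_1^u$ & 1 & none & $1$\\ \hline\hline
$KO_{-1}^u$ & 1 & $u^\tau=u$ & $1$\\ \hline
$KO_0^u$ & 2 & $u=u^*$, $u^\tau=u$ & $\diag(1,-1)$\\ \hline
$KO_1^u$ & 1 & $u^\tau=u^*$ & $1$\\ \hline
$KO_2^u$ & 2 & $u=u^*$, $u^\tau=-u$ & $\sm{0}{i}{-i}{0}$\\ \hline
$KO_3^u$ & 2 & $u^{\sharp\otimes\tau}=u$ & $1_2$\\ \hline
$KO_4^u$ & 4 & $u=u^*$, $u^{\sharp\otimes\tau}=u$ & $\diag(1_2,-1_2)$\\ \hline
$KO_5^u$ & 2 & $u^{\sharp\otimes\tau}=u^*$ & $1_2$\\ \hline
$KO_6^u$ & 2 & $u=u^*$, $u^{\sharp\otimes\tau}=-u$ & $\sm{0}{i}{-i}{0}$\\ \hline
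\end{tabular}
\end{table}

The original proof goes through eight classifying algebras. It shows that they
are semiprojective and homotopy symmetric, develops real unsuspended
$E$-theory, and applies the universal coefficient theorem for united
$K$-theory. Kellendonk \cite{Kel} found a shorter route, deducing the table
from van Daele's $K$-theory of graded algebras. Related translations are in
\cite{BCDR,BKR,Gue}, and \cite{BKR} also treats boundary maps. On that route
the work is done by the theorem of Wood, Karoubi and van Daele
\cite{Wood,Kar,vD2} that trades a Clifford generator for a suspension. Wood's
method approximates a loop by a trigonometric polynomial, lowers its degree in
larger matrices, and analyzes the spectrum of the resulting linear loop. There
are also approaches through Fredholm operators \cite{AtS,Kas}, and a recent
treatment by spectra \cite{ArS}.

Our contribution is a short proof of this central step,
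Theorem~\ref{thm:bott}. Let $v$ be a path of self-adjoint unitaries from $e$
to $-e$. Take closely spaced samples $v_0,\dots,v_n$, put $v_k'=-ev_ke$, and
form
\[
P=\diag(v_0,v_1',v_1,\dots,v_n',v_n).
\]
The entries of $P$ can be paired off in two ways. Comparing the two shows that
$v$ is stably homotopic to a broken line with the single corner $P$. Two
linear homotopies then make the endpoints antipodal and make the corner
anticommute with them. The new corner is an element of the next symmetry
class. No polynomial approximation, bivariant theory, product structure or
periodicity theorem is used, and one argument covers all ten cases.

The statement of Theorem~\ref{thm:bott} is a form of the theorem of Wood,
Karoubi and van Daele. Its proof is new as far as we know, but several
ingredients are borrowed. Passing to midpoints of half circles is Bott's idea
\cite{Bott,Mil}. The formalism of Section~\ref{sec:prelim} is a variant of van
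Daele's \cite{vD1}; compare \cite[Section~2.1]{BKR}. Pairing a long diagonal
in two ways is a familiar device for shortening homotopies \cite{Phi,OY}. The
relations between the sum and difference of two self-adjoint unitaries are
those used in \cite{ASS}. Finite matrices also invert the Bott map in
Willett's proof of complex periodicity \cite{Wil}, which relies on Loring's
almost commuting matrices and Atiyah's rotation trick, and in the algebraic
work of Barge and Lannes \cite{BaL}. Our final corner resembles a lattice
Dirac operator, for which see \cite{AFF}.

In Section~\ref{sec:prelim} we set up a group of self-adjoint unitaries, and
in Section~\ref{sec:paths} we prove the central step.
Section~\ref{sec:ten} applies it to the rows of Table~\ref{table}, and
Section~\ref{sec:boundary} identifies the boundary maps.

\section{Preliminaries}\label{sec:prelim}

We follow the notation of \cite{BL}. A $C^{*,\tau}$-algebra $(A,\tau)$ is a
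complex $C^*$-algebra with an involutive $*$-antiautomorphism. Its real form
is $A^\tau=\{a\mid a^\tau=a^*\}$, and every real $C^*$-algebra arises in this
way. We write $\wt A$ for $A$ with a new unit adjoined, and
$\lambda\colon\wt A\to\C\subset\wt A$ for the scalar part. On matrices,
$\lambda$ acts entrywise, while $\tau$ acts entrywise and transposes. We put
$\sm abcd^{\sharp}=\sm{d}{-b}{-c}{a}$, and $\sharp\otimes\tau$ acts on
$M_{2n}(\wt A)=M_n(M_2(\wt A))$ by acting on each $2\times2$ block and
transposing the array of blocks.

Let $SA=C_0((0,\pi),A)$ and $CA=C_0([0,\pi),A)$, with $\tau$ acting pointwise.
We abbreviate $KO_j(A^\tau)=KO_0(S^jA^\tau)$ to $KO_j(A)$ for $j\ge0$, and as
usual $KO_{-1}=KO_7$. We need two textbook facts, both of which precede
periodicity (see \cite{Sch}, and \cite{Bla} for the complex case).
\begin{enumerate}
\item[(K1)] For a real $C^*$-algebra $R$, every element of $KO_0(R)$ is
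$[p]-[\lambda(p)]$ for a projection $p$ over $\wt R$. It vanishes exactly when
$p\oplus1_k\oplus0_l$ and $\lambda(p)\oplus1_k\oplus0_l$ are homotopic for
some $k,l$.
\item[(K2)] The functors $KO_j$ are homotopy invariant. An extension
$0\to I\to A\to B\to0$ gives a natural long exact sequence ending at
$KO_0(B)$, with boundary maps $\partial_j\colon KO_j(B)\to KO_{j-1}(I)$ for
$j\ge1$.
\end{enumerate}

A \emph{reflection} is a self-adjoint unitary. We write
$x\circ y=\frac12(xy+yx)$.

\begin{defn}
Let $D$ be a unital $C^*$-algebra with a unital $*$-endomorphism
$\lambda=\lambda^2$, whose fixed points we call \emph{scalar}. A \emph{system}
is a closed real subspace $V\subset D$ that contains a scalar reflection and
satisfies
\[
V^*=V,\qquad VVV\subset V,\qquad\lambda(V)\subset V.
\]
Let $K(V)$ be the set of reflections in $\bigcup_nM_n(V)$, modulo homotopy and
the relation $u\sim u\oplus c$ for every scalar reflection $c$ over $V$.
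\end{defn}

Fix a scalar reflection $e\in V$ and put $e_n=e^{\oplus n}$. Since
$xy=e(exy)$, the set $VV=eV$ is a unital real $*$-algebra. Matrices over it
are called \emph{even}. Real matrices are even, and conjugation by an even
unitary preserves $M_n(V)$. For $x\in M_n(V)$ put $x'=-e_nxe_n$, so that
$x''=x$, and let $J=\sm0{e_n}{e_n}0$. Then
\begin{equation}\label{eq:J}
(x\oplus y')\circ J=\frac12\begin{pmatrix}0&(x-y)e_n\\e_n(x-y)&0\end{pmatrix}.
\end{equation}

An odd continuous real function of a self-adjoint $x\in M_n(V)$ lies in
$M_n(V)$. So if $x$ is invertible, it has a class $[x]=[\sgn x]$, which is
constant along paths of self-adjoint invertibles.

\begin{lemma}\label{lem:basic}
Let $V$ be a system.
\begin{enumerate}
\item If $x,y\in M_n(V)$ are self-adjoint and invertible and $x\circ y\ge0$,
then the segment from $x$ to $y$ consists of invertibles. Hence $[x]=[y]$.
\item $[wuw^*]=[u]$ for every scalar even unitary $w$.
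\item $K(V)$ is an abelian group under $\oplus$, and $-[u]=[u']$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $((1-t)x+ty)^2\ge(1-t)^2x^2+t^2y^2$. For (2), let $r_t$ be
the block rotation through the angle $t\in[0,\pi/2]$. The path
\begin{equation}\label{eq:rot}
w_t=(w\oplus1)r_t(w^*\oplus1)r_t^*
\end{equation}
of scalar even unitaries joins $1$ to $w\oplus w^*$. Thus $u\oplus e_n$ is
homotopic to $wuw^*\oplus w^*e_nw$. Applied to permutation matrices, (2) shows
that $\oplus$ is well defined and commutative. Finally $u\oplus u'$
anticommutes with $J$ by \eqref{eq:J}, so $[u]+[u']=[J]=0$.
\end{proof}

Padding with scalar reflections shows that $K(M_k(V))=K(V)$. We call $e$ a
\emph{base point} if $zez^*=-e$ for some scalar even unitary $z$. In that case
let $K(V,e)$ be the set of reflections $u\in M_n(V)$ with $\lambda(u)=e_n$,
$n\geq 1$, modulo homotopy through such reflections and the relation
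$u\sim u\oplus e$.

\begin{lemma}\label{lem:base}
If $e$ is a base point, then $K(V,e)\to K(V)$ is a bijection.
\end{lemma}

\begin{proof}
Write $\cong$ for conjugacy by a scalar even unitary. A \emph{normalization}
of a reflection $u\in M_n(V)$ is a reflection $u_1\cong u\oplus d$ with
$\lambda(u_1)=e_m$, where $d$ is a scalar reflection, possibly empty.

If $x$ and $y$ are anticommuting reflections, then $(1+yx)/\sqrt2$ is an even
unitary that conjugates $x$ to $y$. So, for $c=\lambda(u)$, \eqref{eq:J} gives
\[
c\oplus c'\cong J\cong e_n\oplus-e_n\cong e_{2n},
\]
by a unitary that depends continuously on $c$. Hence $u$ has a normalization
that depends continuously on $u$.

Let $u_1\cong u\oplus d_1$ and $u_2\cong u\oplus d_2$ be two normalizations.
Then
\[
u_1\oplus\lambda(u_2)\cong u\oplus d_1\oplus c\oplus d_2\cong
u_2\oplus\lambda(u_1).
\]
Both ends have the same scalar part $e_m$, so the conjugating unitary $w$
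commutes with $e_m$. The path \eqref{eq:rot} then commutes with $e_{2m}$, and
shows that $u_1$ and $u_2$ agree in $K(V,e)$. Since a normalization of
$u\oplus d$ is one of $u$, normalizing is a well-defined inverse
$K(V)\to K(V,e)$.
\end{proof}

\section{Straightening paths of reflections}\label{sec:paths}

Throughout this section $\delta=1/5$.

\begin{lemma}\label{lem:convex}
Let $x_1,x_2,x_3$ be self-adjoint, with $x_k^2\ge1-2\delta$ and
$x_k\circ x_l\ge-\delta$ for all $k,l$. Then every convex combination
$x=\sum t_kx_k$ is invertible.
\end{lemma}

\begin{proof}
With $s=\sum t_k^2\ge\frac13$, we have
$x^2\ge(1-2\delta)s-\delta(1-s)\ge\frac1{15}$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $L_0,L_1,P$ be reflections in a unital $C^*$-algebra. Suppose that
$L_0-L_1$ is invertible and that $P\circ L_k\ge-\delta$ for $k=0,1$. Put
\begin{equation}\label{eq:H}
E=\sgn(L_0-L_1),\qquad H=\tfrac12(L_0+L_1)+\tfrac12(P-EPE).
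\end{equation}
Then $H$ anticommutes with $E$, and the four solid triangles with vertices
\[
(L_0,P,H),\qquad(L_1,P,H),\qquad(L_0,E,H),\qquad(L_1,-E,H)
\]
consist of invertible elements.
\end{lemma}

\begin{proof}
Put $a=\frac12(L_0+L_1)$, $b=\frac12(L_0-L_1)$, $N=\frac12(P-EPE)$ and
$T_k=P\circ L_k$. Then $a\circ b=0$ and $a^2+b^2=1$. So $E=\sgn b$
anticommutes with $a$ and with $H=a+N$, and $EL_0E=-L_1$. It follows that
\begin{gather*}
L_0\circ E=L_1\circ(-E)=|b|\ge0,\\
H\circ L_k=a^2+\tfrac12(T_k+ET_{1-k}E)\ge-\delta,\qquad
H\circ P=\tfrac12(T_0+T_1)+N^2\ge-\delta .
\end{gather*}
By Lemma~\ref{lem:convex}, it remains to show that $H^2\ge1-2\delta$.

Each $T_k$ commutes with $P$, and $2PT_k=L_k+PL_kP$. Hence, for
$\epsilon=\pm1$,
\begin{equation}\label{eq:ineq}
2\,a\circ P-\epsilon(b+PbP)=(1-\epsilon P)T_0+(1+\epsilon P)T_1\ge-2\delta .
\end{equation}
Represent the algebra faithfully on a Hilbert space. Since $H^2$ commutes with
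$E$, it suffices to estimate $\|H\xi\|$ for a unit vector with
$E\xi=\epsilon\xi$. Let $p=\frac12(1-\epsilon E)$. Then $a\xi=pa\xi$,
$N\xi=pP\xi$ and $p+\epsilon b\ge0$. By \eqref{eq:ineq},
\begin{align*}
\|H\xi\|^2&=\|a\xi\|^2+\|pP\xi\|^2+\langle2(a\circ P)\xi,\xi\rangle\\
&\ge\langle(a^2+|b|)\xi,\xi\rangle
   +\langle(p+\epsilon b)P\xi,P\xi\rangle-2\delta\ \ge\ 1-2\delta ,
\end{align*}
where the last step uses $|b|\ge b^2$.
\end{proof}

Now let $V$ be a system that contains anticommuting scalar reflections $e$ and
$f$. We form two more systems,
\[
V^e=\{x\in V\mid xe=-ex\},\qquad
\Omega V=\{v\in C([0,\pi],V)\mid v(0),v(\pi)\text{ are scalar}\},
\]
where $\lambda$ acts pointwise on paths. A reflection $u\in M_n(V^e)$ is the
midpoint of the half circle
\[
\beta(u)(\theta)=\cos\theta\;e_n+\sin\theta\;u,\qquad 0\le\theta\le\pi,
\]
which is a reflection in $M_n(\Omega V)$. This construction preserves
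homotopies, direct sums and scalars.

\begin{thm}\label{thm:bott}
The homomorphism $\beta\colon K(V^e)\to K(\Omega V)$ is an isomorphism.
\end{thm}

\begin{proof}
Passing from $V$ to $M_k(V)$ changes neither group, and we do so freely,
keeping the names $V,e,f$. Replacing $e,f$ by $e\oplus e$, $f\oplus-f$, we may
assume that $f$ is a base point of $V^e$. Conjugation by $ef$ negates both $e$
and $f$, so $\beta(f)$ is a base point of $\Omega V$. Note that a reflection
in $\Omega V$ with scalar part $\beta(f)$ is a path from $e$ to $-e$.

\smallskip
\emph{Step 1: scalar matrices.} For $n\ge1$ and $\sigma=\sm0110$, consider the
real reflections $l_0=1\oplus\sigma^{\oplus n}$ and
$l_1=\sigma^{\oplus n}\oplus-1$. The product $l_1l_0$ permutes the basis
vectors, numbered $0$ to $2n$, in the single cycle
\[
0,\,1,\,3,\,\dots,\,2n-1,\,2n,\,2n-2,\,\dots,\,2,
\]
with one change of sign. So it fixes no nonzero vector, and $l_0-l_1$ is
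invertible. Let $\varepsilon=\sgn(l_0-l_1)$. Since
$l_0\circ\varepsilon=\frac12|l_0-l_1|\ge0$, Lemma~\ref{lem:basic}(1) shows
that $\varepsilon$ has the same signature as $l_0$. Choose a real orthogonal
$O$ with $O\varepsilon O^*=1_{n+1}\oplus-1_n$. With $J=\sm0ee0$, put
\[
L_0=l_0\otimes e=e\oplus J^{\oplus n},\qquad
L_1=l_1\otimes e=J^{\oplus n}\oplus-e ,
\]
so that $E=\sgn(L_0-L_1)=\varepsilon\otimes e$. The scalar even unitary
$W=(1_{n+1}\oplus(ef)^{\oplus n})O$ satisfies, for all $u\in V^e$,
\begin{equation}\label{eq:W}
WEW^*=e_{2n+1},\qquad
Wu^{\oplus(2n+1)}W^*=u^{\oplus(n+1)}\oplus(-fuf)^{\oplus n}.
\end{equation}

\smallskip
\emph{Step 2: sampling.} Let $v$ be a path of reflections in $V$ from $e$ to
$-e$. Choose $n$ so that $\|v(s)-v(t)\|\le2\delta$ whenever $|s-t|\le\pi/n$.
For $t\in[0,\pi]$ put $v_k=v(kt/n)$, $L(t)=J^{\oplus n}\oplus v(t)$, and
\begin{align*}
P(t)&=v_0\oplus(v_1'\oplus v_1)\oplus\dots\oplus(v_n'\oplus v_n)\\
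    &=(v_0\oplus v_1')\oplus\dots\oplus(v_{n-1}\oplus v_n')\oplus v_n .
\end{align*}
By \eqref{eq:J}, the first and second bracketings give, respectively,
\begin{equation}\label{eq:two}
P(t)\circ L_0\ge0,\qquad P(t)\circ L(t)\ge-\delta .
\end{equation}
Since $L(\pi)=L_1$, Lemma~\ref{lem:key} applies to $P=P(\pi)$. It gives a
self-adjoint invertible $H=H(v)\in M_{2n+1}(V)$ that anticommutes with $E$.
For fixed $n$, it depends continuously on $v$, and it is scalar if $v$ is. By
\eqref{eq:W}, $WHW^*$ lies in $M_{2n+1}(V^e)$.

\smallskip
\emph{Step 3: surjectivity.} By Lemma~\ref{lem:base}, every class in
$K(\Omega V)$ is represented by a path $v$ as in Step~2. Write
$\langle x,y,z\rangle$ for the broken line from $x$ through $y$ to $z$. Let
$\gamma_t$ be the path $\langle L_0,P(t),L(t)\rangle$ followed by
$L|_{[t,\pi]}$, each of its three pieces taking a third of the time. It runs
from $L_0$ to $L_1$, and it consists of invertibles by \eqref{eq:two} and
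Lemma~\ref{lem:convex}. So $[\gamma_0]=[\gamma_\pi]$.

The path $\gamma_0$ is a path of scalars followed by
$L=J^{\oplus n}\oplus v$. Endpoints may move through scalars, so we can
retract the initial part, and $[\gamma_0]=[v]$. The path $\gamma_\pi$ is a
reparametrization of $\langle L_0,P,L_1\rangle$. Now slide its corner from $P$
to $H$, and then slide its endpoints from $L_0,L_1$ to $E,-E$. These
homotopies stay in the four triangles of Lemma~\ref{lem:key}, so
\[
[v]=[\langle L_0,P,L_1\rangle]=[\langle L_0,H,L_1\rangle]
   =[\langle E,H,-E\rangle].
\]
Finally slide $H$ to $m=\sgn H$; the corner stays invertible and anticommutes
with $E$. The sign of $\langle E,m,-E\rangle$ is a reparametrization of
$\cos\theta\,E+\sin\theta\,m$. Conjugating by $W$ gives $[v]=\beta[WmW^*]$.

\smallskip
\emph{Step 4: injectivity.} Let $u\in V^e$ be a reflection, and apply Step~2
to $v=\beta(u)$, with any admissible $n$. Put $U=u^{\oplus(2n+1)}$. We have
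$v(\theta)\circ u=v(\theta)'\circ u=\sin\theta\ge0$, so $P\circ U\ge0$. Since
$U$ anticommutes with $L_0$, $L_1$ and $E$,
\[
H\circ U=\tfrac12\bigl(P\circ U+E(P\circ U)E\bigr)\ge0 .
\]
Parts (1) and (3) of Lemma~\ref{lem:basic} for $V^e$, with \eqref{eq:W}, give
\begin{equation}\label{eq:inverse}
[WH(\beta(u))W^*]=[WUW^*]=(n+1)[u]-n[u]=[u].
\end{equation}
Suppose now that $\beta[u]=0$. Apply Lemma~\ref{lem:base} to $V^e$ and then to
$\Omega V$. After enlarging the matrices, we may assume that $\lambda(u)=f$
and that $\beta(u)$ is homotopic to $\beta(f)$ through paths of reflections
from $e$ to $-e$. By uniform continuity one $n$ is admissible for all these
paths. So the left side of \eqref{eq:inverse} is the same for $u$ and for $f$,
and $[u]=[f]=0$.
\end{proof}

\section{$K$-theory via unitaries -- the ten cases}\label{sec:ten}

\begin{defn}
Let $KO_j^u(A,\tau)$ be the set of unitaries $u\in M_{nn_j}(\wt A)$, $n\ge1$,
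that satisfy $\Sy_j$ and $\lambda(u)=(I^{(j)})^{\oplus n}$, modulo homotopy
through unitaries satisfying $\Sy_j$ and the relation $u\sim u\oplus I^{(j)}$.
Addition is by direct sum, and $j$ is read modulo $8$. Define $KU_j^u(A,\tau)$
in the same way from the first two rows of Table~\ref{table}, with $j$ read
modulo $2$.
\end{defn}

We write out the eight real cases, and drop $\tau$ from the notation for the
groups. For the two complex cases, here and in Section~\ref{sec:boundary},
take the rows $j=0,1$ and delete every condition that involves $\tau$.

Let $\tau_j$ be the involution, $\tau$ or $\sharp\otimes\tau$, that occurs in
$\Sy_j$. The map $\bar x=x^{\tau_j*}$ is conjugate-linear and multiplicative.
With $x,y$ ranging over $M_{n_j}(\wt A)$, we obtain systems
\[
V_j=\begin{cases}
\{x\mid\bar x=x\}&j=0,4,\\
\{x\mid\bar x=-x\}&j=2,6,\\
\{\sm0xy0\mid\bar x=x,\ \bar y=y\}&j=1,5,\\
\{\sm0xy0\mid y=\bar x\}&j=-1,3.
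\end{cases}
\]
For even $j$, the self-adjoint elements of $M_n(V_j)$ are the matrices
satisfying $\Sy_j$. For odd $j$, after the shuffle $M_n(M_2)\cong M_2(M_n)$,
they are the matrices $\hat x=\sm0x{x^*}0$ with $x$ satisfying $\Sy_j$. Note
that $\hat x$ is a reflection exactly when $x$ is unitary.

\begin{prop}\label{prop:table}
$KO_j^u(A)=K(V_j)$. In particular, $KO_j^u(A)$ is an abelian group, and every
unitary in $M_{nn_j}(\wt A)$ satisfying $\Sy_j$ has a class in it.
\end{prop}

\begin{proof}
Let $e=I^{(j)}$ for even $j$ and $e=\hat1$ for odd $j$. This is a base point:
in $2\times2$ block form, take $z=\sm0110$ for $j=0,4$, take $z=\diag(1,-1)$
for $j=1,2,5$, and take $z=\diag(i,-i)$ for $j=-1,3,6$. Of the two maps
\[
K(V_j,e)\to KO_j^u(A)\to K(V_j),
\]
the first is onto by definition, and their composite is a bijection by
Lemma~\ref{lem:base}. So both are bijections.
\end{proof}

\begin{prop}\label{prop:step}
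For each $j$ there is a system $V=V(A)$ of matrices over $\wt A$, with
anticommuting scalar reflections $e$ and $f$, such that
\[
K(V)=KO_{j-1}^u(A)\qquad\text{and}\qquad K(V^e)=KO_j^u(A)
\]
naturally in $A$.
\end{prop}

\begin{proof}
Let $j$ be even, so that $\tau_j=\tau_{j-1}$. Take $V=M_k(V_{j-1})$ with
$k=n_j/n_{j-1}$, and $e=\hat1$. An element $\hat x$ anticommutes with $\hat1$
exactly when $x=-ia$ with $a=a^*$. In that case $x$ satisfies $\Sy_{j-1}$
exactly when $a$ satisfies $\Sy_j$. So $a\mapsto\widehat{-ia}$ identifies
$K(V_j)$ with $K(V^e)$.

Let $j$ be odd. In $M_2(\C)\otimes M_{n_j}(\wt A)$ take $e=\diag(1,-1)$ and
\begin{align*}
\rho&=\tr\otimes\tau_j,&V&=\{x\mid x^{\rho*}=x\}&&\text{for }j=1,5,\\
\rho&=\sharp\otimes\tau_j,&V&=\{x\mid x^{\rho*}=-x\}&&\text{for }j=-1,3,
\end{align*}
where $\tr$ is the transpose. Then $e\in V$, and $V^e$ consists of the
off-diagonal elements of $V$, which is to say $V^e=V_j$. For $j=-1,1,5$ we
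have $\rho=\tau_{j-1}$ and $V=V_{j-1}$. For $j=3$ we use a change of basis
from \cite{HL}. Let $T=\sm01{-1}0\otimes\sm01{-1}0$, a real reflection with
$x^\rho=Tx^\tau T$. The symmetric unitary $Q=(1-iT)/\sqrt2$ satisfies
$QT=-iQ^*$. Hence
\[
Qx^\rho Q^*=Q^*x^\tau Q=(QxQ^*)^\tau,
\]
and $QVQ^*=M_2(V_2)$.

In all cases, let $f$ be the element of $V^e$ that corresponds to $I^{(j)}$.
\end{proof}

\begin{thm}\label{thm:main}
For every $C^{*,\tau}$-algebra $(A,\tau)$ there are natural isomorphisms
\begin{align*}
KO_j^u(A,\tau)&\cong KO_j(A^\tau)&&(-1\le j\le6),\\
KU_j^u(A,\tau)&\cong K_j(A)&&(j=0,1).
\end{align*}
\end{thm}

\begin{proof}
Take $V$ as in Proposition~\ref{prop:step}. We have
$V(SA)\subset\Omega V(A)$. The constant path $e$ is a base point of both
systems, with $z=ef$, and they have the same reflections with scalar part
$e_n$. So $K(V(SA))=K(\Omega V(A))$ by Lemma~\ref{lem:base}, and
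Theorem~\ref{thm:bott} gives natural isomorphisms
\[
\beta_j\colon KO_j^u(A)\to KO_{j-1}^u(SA).
\]
In degree zero $V_0=M_2(\wt{A^\tau})$. Put $\Theta_0[u]=[p]-[\lambda(p)]$,
where $p=\frac12(1+u)$. This is a natural homomorphism $K(V_0)\to KO_0(A)$,
and (K1) says that it is onto and has trivial kernel.

The algebra $CA$ is contractible, so the boundary map $\partial_j^C$ of the
\emph{cone extension} $0\to SA\to CA\to A\to0$ is an isomorphism for $j\ge1$.
Define inductively
\begin{equation}\label{eq:Theta}
\Theta_j=(\partial_j^C)^{-1}\,\Theta_{j-1}\,\beta_j
\colon KO_j^u(A)\to KO_j(A).
\end{equation}
Then $\Theta_0,\dots,\Theta_7$ are the required isomorphisms.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:table} shows that the groups are unchanged
if homotopies are required to keep $\lambda(u)=(I^{(j)})^{\oplus n}$
throughout. This was expected in \cite[Remark~7.3]{BL}.
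\end{remark}

\begin{remark}\label{rem:period}
Since $KO_8^u=KO_0^u$, the map $\Theta_8\Theta_0^{-1}\colon KO_0\to KO_8$ is a
natural isomorphism, which proves Bott periodicity. Any other natural
isomorphism $KO_0\to KO_8$ agrees with it up to one overall sign. Indeed, a
natural automorphism of $KO_0$ is $\pm1$ on $KO_0(\R)=\Z$. It has the same
sign on the class of any projection $p\in M_n(\wt R)$, by naturality for
$t\mapsto tp$ and for the corner inclusion $\wt R\to M_n(\wt R)$, and hence on
$KO_0(R)\subset KO_0(\wt R)$.
\end{remark}

\section{The boundary map}\label{sec:boundary}

Fix an extension $0\to I\to A\xrightarrow{q}B\to0$ of $C^{*,\tau}$-algebras
and a degree $j$. Take $V$ and $e$ as in Proposition~\ref{prop:step}.

\begin{defn}
For a reflection $u\in M_n(V(B)^e)$, choose a self-adjoint contraction
$a\in M_n(V(A)^e)$ with $q(a)=u$, and put
\[
d_j[u]=[\Gamma(a)],\qquad\text{where}\quad
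\Gamma(a)=(2a^2-1)e_n+2a\sqrt{1-a^2}.
\]
\end{defn}

Up to conventions, this is the boundary map of van Daele \cite{vD2}.

\begin{lemma}\label{lem:d}
The map $d_j\colon KO_j^u(B)\to KO_{j-1}^u(I)$ is a well-defined homomorphism,
natural in the extension. For a cone extension it is $\beta_j$.
\end{lemma}

\begin{proof}
The relation $\Sy_j$ says that a matrix is fixed by at most two commuting
real-linear involutions. So we obtain $a$ by averaging an arbitrary lift and
applying the odd function $t\mapsto\max(-1,\min(1,t))$. The same procedure
lifts paths. Since $a$ anticommutes with $e_n$, the element $\Gamma(a)$ is a
reflection in $M_n(V(A))$. Since $q(\Gamma(a))=e_n$, it lies in $M_n(V(I))$.
The possible lifts form a convex set, a scalar reflection lifts to itself, and
$\Gamma$ commutes with direct sums and $*$-homomorphisms. This proves the
first assertion.

For the cone extension of $B$, the lift $a$ is a path of self-adjoint
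contractions in $M_n(V(B)^e)$ with $a(0)=u$ and $a(\pi)$ scalar. The set of
all such paths is convex, and $\Gamma$ takes it to reflections in
$M_n(\Omega V(B))$. It contains $\theta\mapsto\cos(\theta/2)\,u$, whose image
under $\Gamma$ is $\beta(u)$.
\end{proof}

In the $24$-term exact sequence, $\partial_0$ is $\partial_8$ preceded by the
periodicity isomorphism. We take the latter to be $\Theta_8\Theta_0^{-1}$. By
Remark~\ref{rem:period}, this only fixes a sign convention.

\begin{thm}\label{thm:boundary}
Let $u\in M_{nn_j}(\wt B)$ be a unitary satisfying $\Sy_j$, and let
$a\in M_{nn_j}(\wt A)$ be a lift of $u$ satisfying $\Sy_j$ and $\|a\|\le1$.
Under the isomorphisms of Theorem~\ref{thm:main},
\begin{align*}
\partial_j[u]&=[-\exp(\pi ia)]&&\text{for even }j,\\
\partial_j[u]&=\left[Y\begin{pmatrix}2aa^*-1&2a\sqrt{1-a^*a}\\
2a^*\sqrt{1-aa^*}&1-2a^*a\end{pmatrix}Y^*\right]&&\text{for odd }j.
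\end{align*}
Here $Y$ is any scalar unitary with $(YxY^*)^{\tau_{j-1}}=Yx^\rho Y^*$ for all
$x\in M_2(\C)\otimes M_{nn_j}(\C)$, where $\rho=\tr\otimes\tau_j$ for $j=1,5$
and $\rho=\sharp\otimes\tau_j$ for $j=-1,3$. In the complex case one can take
$Y=1$.
\end{thm}

\begin{proof}
We first show that $\partial_j'=\Theta_{j-1}d_j\Theta_j^{-1}$ equals
$\partial_j$ for $1\le j\le8$. Both are natural in the extension, and they
agree on cone extensions by Lemma~\ref{lem:d} and \eqref{eq:Theta}. Let
$Z=\{h\in CA\mid h(0)\in I\}$. The extension
\[
0\to Z\to CA\to B\to0
\]
maps to the cone extension of $B$ by $q$, and to the given extension by
evaluation at $0$. Both maps are the identity on $B$. The surjection $Z\to SB$
has the contractible kernel $CI$, so it is injective on $KO_{j-1}$. Hence
$\partial_j'=\partial_j$ for the displayed extension, and evaluation at $0$
gives the same for the given one.

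It remains to write out $d_j$. For even $j$, use the lift
$a_1=\sin(\pi a/2)$. Then $\Gamma(\widehat{-ia_1})=\hat w$, where
\[
w=2a_1^2-1-2ia_1\sqrt{1-a_1^2}=-\cos(\pi a)-i\sin(\pi a)=-\exp(\pi ia).
\]
For odd $j$, the $2\times2$ matrix in the statement is $\Gamma(\hat a)$.
Proposition~\ref{prop:step} turns it into a unitary satisfying $\Sy_{j-1}$ by
conjugating with one particular $Y$, namely the shuffle, followed by
$Q^{\oplus n}$ when $j=3$. Any other choice is $wY$, where conjugation by $w$
commutes with $x\mapsto\bar x=x^{\tau_{j-1}*}$. Then $\bar w=\mu^2w$ for some
$\mu\in\C$ of modulus one, so $\mu w$ is even. By Lemma~\ref{lem:basic}(2),
the class does not depend on the choice.
\end{proof}

\begin{remark}
The matrices $Y^{(j)}$ of \cite[Section~8]{BL} are among those allowed in
Theorem~\ref{thm:boundary}. They are obtained from ours by multiplying on the
right by a unitary $w$ with $w^\rho=-w^*$ when $j=-1,3$, and on the left by a
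permutation matrix when $j=3$. So the formulas above include those of
\cite{BL}.
\end{remark}

\end{document}
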